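\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathds 1}

\begin{document}
\allowdisplaybreaks
\title{The Exact Rate of High-Dimensional Gaussian Comparison for Cross-Validation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case error of the Gaussian approximation to the $V$-fold cross-validated risks of $p$ models. If the standardized losses have size $B$ and first order stability $\epsilon/\sqrt n$, the error over rectangles is at most $C(B/\sqrt n+\epsilon)\log^{3/2}(ep)$, with $C$ an absolute constant. A matching lower bound holds for all $n$, $p$ and $V$, leave-one-out included. No second order stability, symmetry or condition on the correlations is needed. The previous rate, due to Kissel and Lei, was $n^{-1/8}+\epsilon^{1/3}$ up to logarithms, under stronger assumptions. As part of the proof we remove the remaining logarithmic factor from the worst-case central limit theorem over rectangles for bounded iid vectors with arbitrary covariance.
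\end{abstract}

\section{Introduction}
Cross-validation \citep{stone} is usually applied to many candidate models at once, and the model with the smallest estimated risk is retained. To attach a measure of uncertainty to this comparison, as in the model confidence sets of \citet{lei20}, one needs the joint distribution of all the cross-validated risks. This distribution is hard to analyze, because every observation serves once for evaluation and many times for fitting.

For a single model, \citet{az} and \citet{bayle} proved central limit theorems under stability conditions on the learning algorithm. \citet{kl} obtained a Gaussian comparison for the maximum over $p$ models, where $p$ may exceed the sample size $n$; see also the monograph \citet{lei25}. They assume that the algorithm is symmetric, that replacing one training point changes the loss by about $\epsilon n^{-1/2}$, and that second order differences of the loss are about $\epsilon n^{-3/2}$. Their error bound is $n^{-1/8}+\epsilon^{1/3}$ times an unspecified power of $\log(n+p)$.

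In this work we show that the worst-case error is, up to absolute constants,
\begin{equation}\label{eq:rate}
\min\Big\{1,\ \Big(\frac B{\sqrt n}+\epsilon\Big)\log^{3/2}(ep)\Big\},
\end{equation}
where $B$ is the size of the standardized loss. The upper bound uses first order stability only. It holds over all rectangles and for every number of folds. The lower bound is attained by symmetric algorithms whose second order differences vanish, so the two assumptions that we drop cannot improve the rate.

Our development builds on two lines of research. The first is Gaussian approximation for independent sums, starting with \citet{cck13}. For bounded summands, \citet{al} proved the rate $Bn^{-1/2}\log^{3/2}(ep)$ when the covariance is well conditioned. That condition is unnatural here, since neighboring tuning parameters have nearly identical losses. For arbitrary covariance, \citet{gz} reached $n^{-1/3}$, and \citet{lm} and \citet{cckk} reached $n^{-1/2}$, all up to logarithms. The bound of \citet{cckk} exceeds $Bn^{-1/2}\log^{3/2}(ep)$, in the worst case, by a factor of order $\min\{\log n,\log(ep)\}^{1/2}$, and they conjecture that this factor is unnecessary. Theorem~\ref{thm:iid} removes it for iid summands.

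The second line is concentration for stable algorithms. As in \citet{bayle}, we write the cross-validation error as an iid sum plus a remainder. Moment bounds for such remainders were proved, with a factor $\log n$, by \citet{bkz} and \citet{yl}. Under uniform stability \citet{nn1} removed that factor. Combining moment bounds with the approximations above would give the powers of $n$ and $\epsilon$ in \eqref{eq:rate}, but not the logarithm. Besides the loss in the iid term, a tail bound costs an extra $\log(1/\epsilon)$, because it does not exclude that the remainder is large exactly when the iid sum is near the boundary of the rectangle. Proposition~\ref{pro:local} excludes this.

\section{Preliminaries}
We use the setting of \citet{kl}. Let $X_0,X_1,\dots,X_n$ be iid in $\mathcal X$ and put $\mathbf X=(X_1,\dots,X_n)$. Let $V\ge2$ divide $n$, split $[n]$ into folds $I_1,\dots,I_V$ of equal size, and let $v_i$ be the fold of $i$. Removing fold $v$ leaves the vector $\mathbf X_{-v}$ of length $\tilde n=n(1-1/V)$. Model $r\in[p]$ is described by a loss function $\ell_r:\mathcal X\times\mathcal X^{\tilde n}\to\R$, with risk $R_r(\mathbf x)=\E\ell_r(X_0;\mathbf x)$. The cross-validated risk and its target are
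\[
\hat R_{{\rm cv},r}=\frac1n\sum_{i=1}^n\ell_r(X_i;\mathbf X_{-v_i}),\qquad
\tilde R_r=\frac1V\sum_{v=1}^VR_r(\mathbf X_{-v}).
\]
We study $\mathbf W=\sqrt n(\hat{\mathbf R}_{\rm cv}-\tilde{\mathbf R})\in\R^p$. Define the centered loss and its average over training sets by
\[
K_r(x;\mathbf x)=\ell_r(x;\mathbf x)-R_r(\mathbf x),\qquad \xi_r(x)=\E K_r(x;\mathbf X_{-1}).
\]
Let $\Sigma$ be the covariance matrix of $(K_r(X_0;\mathbf X_{-1}))_{r\le p}$, and assume $\sigma_r^2=\Sigma_{rr}\in(0,\infty)$. This is the covariance matrix used by \citet{kl}.

For random vectors $U,U'$ in $\R^p$, let $\rho(U,U')$ be the supremum of $|\P(U\in A)-\P(U'\in A)|$ over all products $A$ of closed, possibly unbounded, intervals. It dominates the Kolmogorov distance between $\max_rU_r$ and $\max_rU_r'$. We write $\nabla_jf$ for the change in $f$ when its $j$th input point is replaced by an independent copy, $\|\cdot\|_q$ for the $L_q$ norm of a random variable, and $|\cdot|_q$ for the $\ell_q$ norm of a vector. Throughout, $L=\log(ep)$, and $c,C$ are positive absolute constants that may change from line to line.

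\section{Main results}
We first give the assumptions, then the upper and lower bounds, and finally the two results on which the upper bound rests.

\subsection{Moment and stability conditions}
Let $q=16\log(enp)$.

\begin{assumption}[Moment condition]\label{ass:mom}
There is $B\ge1$ such that $\|\xi_r(X_0)\|_q\le B\sigma_r$ for all $r\in[p]$.
\end{assumption}

\begin{assumption}[First order stability]\label{ass:stab}
There is $\epsilon\ge0$ such that $\|\nabla_jK_r(X_0;\mathbf X_{-1})\|_q\le\epsilon\sigma_r/\sqrt n$ for all $r\in[p]$ and every training point $j$.
\end{assumption}

By Jensen's inequality, $\|\xi_r\|_q\le2\|\ell_r\|_q$ and $\|\nabla_jK_r\|_q\le2\|\nabla_j\ell_r\|_q$, so both conditions can be checked on the loss itself. For a bounded loss and a uniformly stable algorithm, $B$ and $\epsilon$ can be chosen independently of $q$.

\begin{example}[Stochastic gradient descent]
For smooth, Lipschitz and strongly convex objectives and step sizes proportional to $t^{-a}$, $a<1$, \citet[Section 5.1]{kl} show that one data point moves the final iterate by $O(n^{-a})$. For a bounded Lipschitz loss with $\sigma_r\ge c$, this gives $\epsilon=O(n^{1/2-a})$, which vanishes for every $a>1/2$. Their verification of second order stability needs $a>3/4$ and a Lipschitz Hessian. The dependence of the algorithm on the order of the data is allowed here.
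\end{example}

\subsection{Main theorem with random centering}

\begin{theorem}[Gaussian comparison]\label{thm:main}
Under Assumptions~\ref{ass:mom} and~\ref{ass:stab}, for $\mathbf Y\sim N(0,\Sigma)$,
\[
\rho(\mathbf W,\mathbf Y)\le C\Big(\frac B{\sqrt n}+\epsilon\Big)\log^{3/2}(ep).
\]
\end{theorem}

\begin{remark}\label{rem:sw}
A sub-Weibull variable with scale $K$ and exponent $\alpha$ has $L_q$ norm $O(Kq^{1/\alpha})$. So under the hypotheses of Theorem~3.1 of \citet{kl}, and in their notation, our bound is of order
\[
\underline\sigma^{-1}(n^{-1/2}+\epsilon_\ell)\log^{3/2}(ep)\log^{1/\alpha}(enp).
\]
This replaces their $\tilde O(n^{-1/8}+\epsilon_\ell^{1/3})$, where $\tilde O$ hides powers of $\log(n+p)$. Their Assumptions 1(a) (symmetry) and 2(b) (second order stability) are not used.
\end{remark}

\begin{theorem}[Matching lower bound]\label{thm:lower}
Let $V\ge2$ divide $n$, and let $p\ge1$, $B\ge2$, $\epsilon\ge0$. There are a data distribution and symmetric loss functions with $\nabla_i\nabla_j\ell_r=0$ for all training points $i\ne j$, satisfying Assumptions~\ref{ass:mom} and~\ref{ass:stab} even with $q=\infty$, such that
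\[
\sup_z\big|\P(\max_rW_r\le z)-\P(\max_rY_r\le z)\big|\ge c\min\Big\{1,\Big(\frac B{\sqrt n}+\epsilon\Big)\log^{3/2}(ep)\Big\}.
\]
\end{theorem}

Thus the approximation is uniformly valid over our class if and only if \eqref{eq:rate} tends to zero. For bounded $B$ and stability of order $1/n$, this means $\log p=o(n^{1/3})$.

\subsection{The linear part and the remainder}\label{sec:parts}
The first ingredient is the case of losses that ignore the training data.

\begin{theorem}[Independent sums]\label{thm:iid}
Let $\zeta_1,\dots,\zeta_n$ be iid centered vectors in $\R^p$ with $|\zeta_i|_\infty\le\delta$. Suppose that the covariance matrix $\Gamma$ of $S=\sum_i\zeta_i$ has unit diagonal, and let $Z\sim N(0,\Gamma)$. Then $\rho(S,Z)\le C\delta\log^{3/2}(ep)$.
\end{theorem}

In an interpolation from $S$ to $Z$, bounding the error separately at each dyadic time scale produces an extra logarithm. Our main new device is to let each face of the rectangle move during the interpolation, by a multiple of the logarithm of its current surface measure. The total movement is $O(\delta L)$. It creates a drift of Fisher information type, which pays for the main error terms at all scales together.

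The second ingredient concerns one coordinate at a time. Write $\mathbf X^{-i}$ for $\mathbf X$ without $X_i$.

\begin{definition}
Real functions $\xi(x)$ and $G_1(\mathbf X),\dots,G_n(\mathbf X)$ form a \emph{$(B,\epsilon,q)$-array} if $\xi(X_1)$ has mean $0$, variance $1$ and $\|\xi(X_1)\|_q\le B$, and if for all $i\ne j$
\[
\E(G_i\mid X_i)=\E(G_i\mid\mathbf X^{-i})=0,\qquad\|\nabla_jG_i\|_q\le\epsilon/\sqrt n.
\]
Its linear part is $S=n^{-1/2}\sum_i\xi(X_i)$ and its remainder is $D=n^{-1/2}\sum_iG_i$.
\end{definition}

\begin{proposition}[Local moment bound]\label{pro:local}
Consider a $(B,\epsilon,q)$-array with $q\ge16\log(en)$. Let $2\le k\le q/8$ and $36kB^2\le n$. For every closed interval $T$ of length $h\ge B/\sqrt n$,
\[
\E\big[|D|^k\ind(S\in T)\big]\le(Ck\epsilon)^k\,h .
\]
\end{proposition}

This plays the role of the randomized concentration inequality of \citet{cs}. That inequality involves the differences $\nabla_jD$, which first order stability does not control well enough.

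\section{On deterministic centering}
The same argument treats the center $R_r^*=\E R_r(\mathbf X_{-1})$. Let the losses be symmetric in the training points, put $\bar R_r(x)=\E[R_r(\mathbf X_{-V})\mid X_1=x]$, and let $\boldsymbol\Phi=(\phi_{rs})$ be the covariance matrix of the variables
\[
\xi_r^*(X_1)=\xi_r(X_1)+\tilde n\{\bar R_r(X_1)-R_r^*\},\qquad r\in[p].
\]

\begin{theorem}\label{thm:det}
Let $q=16\log(enp)$. Suppose that $0<\phi_{rr}<\infty$ and, for all $r$ and all training points $i\neq j$,
\[
\|\xi_r^*(X_1)\|_q\le B\phi_{rr}^{1/2},\qquad
\|\nabla_jK_r(X_0;\mathbf X_{-1})\|_q+n\|\nabla_i\nabla_jR_r(\mathbf X_{-1})\|_q\le\epsilon\phi_{rr}^{1/2}/\sqrt n .
\]
Then $\rho\big(\sqrt n(\hat{\mathbf R}_{\rm cv}-\mathbf R^*),\mathbf Y\big)\le C(B/\sqrt n+\epsilon)\log^{3/2}(ep)$ for $\mathbf Y\sim N(0,\boldsymbol\Phi)$.
\end{theorem}

Under the hypotheses of Theorem~6.1 of \citet{kl} this is $\tilde O(\epsilon_\ell+(1+\epsilon_R)n^{-1/2})$. Their bound is $\tilde O([\epsilon_\ell(1+\epsilon_R)]^{1/3}+(1+\epsilon_R)^{3/4}n^{-1/8})$.

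\section{Discussion}
In the worst case, instability of size $\epsilon$ has the same effect on the Gaussian approximation as summands of size $\epsilon$ have in an independent sum, whatever the number of folds. Three questions remain. We have not studied the further error caused by estimating $\Sigma$, which enters data-driven confidence sets. We do not claim that the factor $\log^{1/\alpha}(enp)$ in Remark~\ref{rem:sw} is optimal for sub-Weibull classes. Finally, the full conjecture of \citet{cckk} has $L\,\E|Z|_\infty$ in place of $L^{3/2}$, and their setting allows summands that are not identically distributed. Theorem~\ref{thm:iid} does not give this finer statement.

\appendix
\section{More notation and basic properties}\label{app:basic}
Inequalities between vectors are coordinatewise, $\one$ is the vector of ones, $\varphi_\tau$ is the $N(0,\tau)$ density, and $\bar\Phi$ is the standard normal tail. Symbols introduced in one appendix are local to it. Replacing a vector $U$ by $(U,-U)$ turns rectangles into orthants $\{x\le a\}$ and at most doubles $L$. We use the following facts.
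\begin{enumerate}
\item[(F1)] \citep{nazarov} If $Z$ is Gaussian in $\R^p$ with variances at least $1/2$, then $\P(Z\le a+h\one)-\P(Z\le a)\le Ch\sqrt L$ for all $a$ and $h>0$.
\item[(F2)] \citep[Theorem 2.1]{rio} For $k\ge2$, martingale differences satisfy $\|\sum_jM_j\|_k^2\le k\sum_j\|M_j\|_k^2$. Hence a function of independent variables satisfies $\|f-\E f\|_k^2\le k\sum_j\|\nabla_jf\|_k^2$.
\item[(F3)] \citep{esseen} Fix $c>0$. A random vector $U$ in $\R^d$, $d\le2$, lies in a given cube of side $h$ with probability at most $C_ch^d\int_{|s|_2\le c/h}|\E e^{\mathrm is\cdot U}|\,ds$.
\item[(F4)] \citep{feller} If $S$ is a sum of independent centered variables bounded by $\gamma$, with $\E S^2=1$, then for $1\le z\le c/\gamma$, with absolute implied constants,
\[
\P(S>z)/\bar\Phi(z)=\exp\{z^3\E S^3/6+O(z^4\gamma^2)\}\,\{1+O(z\gamma)\}.
\]
\item[(F5)] If $A=\sum_lA_l$ with independent $A_l\ge0$, and $k\ge2$, then $\|A\|_k\le\E A+k\|\max_lA_l\|_k$. To see this, insert $A^{k-1}\le(A-A_l)^{k-1}+kA_lA^{k-2}$ into $\E A^k=\sum_l\E A_lA^{k-1}$ and apply H\"older's inequality.
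\end{enumerate}

\section{Proofs for random and deterministic centering}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:det}}

\begin{lemma}\label{lem:array}
Let $q=16\log(enp)$, and let $S_r,D_r$, $r\in[p]$, come from $(B,\epsilon,q)$-arrays on the same data. Let $Z\sim N(0,{\rm Cov}(S))$, and let $Z'$ be an independent centered Gaussian vector with variances at most $\epsilon^2$. Then $\rho(S+D,Z)$ and $\rho(Z+Z',Z)$ are at most $C(B/\sqrt n+\epsilon)L^{3/2}$.
\end{lemma}
\begin{proof}
Put $\gamma=B/\sqrt n$. We may assume that $\gamma L^{3/2}$ is small.

Let $\xi_r^>$ be the centered version of $\xi_r\ind(|\xi_r|>eB)$. Its variance is at most $e^{2-q}B^2$. So $\xi_r-\xi_r^>$ has variance at least $1/2$, and it is bounded by $2eB$. Split $S=S^\le+S^>$ accordingly, and write $Z=Z^\le+Z^>$ for a Gaussian pair with the same joint covariance. By Chebyshev's inequality, each of $|S^>|_\infty$ and $|Z^>|_\infty$ exceeds $\gamma$ with probability at most $npe^{2-q}\le\gamma$. Theorem~\ref{thm:iid} for the standardized $S^\le$, together with (F1), gives $\rho(S,Z)\le C\gamma L^{3/2}$.

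Now pass to orthants $\{x\le a\}$ in $2p$ coordinates. Let $k=\log(2ep)+1\le q/8$ and $t=C'k\epsilon+\gamma$, with $C'$ large. Let $\mathcal B$ be the event that, for some $r$, both $|D_r|>t$ and $|S_r-a_r|\le|D_r|$. Splitting according to $2^mt<|D_r|\le2^{m+1}t$ and using Proposition~\ref{pro:local},
\[
\P(\mathcal B)\le2p\sum_{m\ge0}\Big(\frac{Ck\epsilon}{2^mt}\Big)^k2^{m+2}t\le16pe^{-k}t\le Ct .
\]
Outside $\mathcal B$, the inequality $S\le a-t\one$ implies $S+D\le a$, which in turn implies $S\le a+t\one$. By (F1), $\rho(S+D,Z)\le C\gamma L^{3/2}+Ct\sqrt L$. The same argument applies to $Z+Z'$, since $\E[|Z_r'|^k\ind(Z_r\in T)]\le(k\epsilon)^k|T|$ by independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\epsilon\le1$. Put $G_{r,i}=K_r(X_i;\mathbf X_{-v_i})-\xi_r(X_i)$, so that $W_r=n^{-1/2}\sum_i\{\xi_r(X_i)+G_{r,i}\}$. Both $\E(G_{r,i}\mid X_i)$ and $\E(G_{r,i}\mid\mathbf X^{-i})$ vanish. Hence $\Sigma=\Gamma+\Omega$, where $\Gamma$ and $\Omega$ are the covariance matrices of $(\xi_r(X_1))_r$ and $(G_{r,1})_r$. The Efron--Stein inequality, given $X_1$, yields $\Omega_{rr}\le\epsilon^2\sigma_r^2/2$, so $\Gamma_{rr}\ge\sigma_r^2/2$. After division by $\Gamma_{rr}^{1/2}$, each coordinate is a $(2B,2\epsilon,q)$-array and $\mathbf Y$ has the form $Z+Z'$. Lemma~\ref{lem:array} finishes the proof.
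\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume $n\ge4$. Let $M_{r,i}=\E(\nabla_i\tilde R_r\mid X_1,\dots,X_i)$ be the martingale differences of $\tilde R_r$. Then $n(\hat R_{{\rm cv},r}-R_r^*)$ is the sum over $i$ of $K_{r,i}^*=K_r(X_i;\mathbf X_{-v_i})+nM_{r,i}$. We have $\E(K^*_{r,i}\mid\mathbf X^{-i})=0$ and, by symmetry, $\E(K^*_{r,i}\mid X_i)=\xi^*_r(X_i)$. By Jensen's inequality, $\|\nabla_jM_{r,i}\|_q\le\|\nabla_j\nabla_i\tilde R_r\|_q$ for $j\ne i$. So $\xi_r^*$ and $K^*_{r,i}-\xi_r^*(X_i)$, divided by $\phi_{rr}^{1/2}$, form a $(B,\epsilon,q)$-array. Apply Lemma~\ref{lem:array}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:local}}
The idea is to use one half of the sample to steer $S$ into $T$. The remainder terms of the other half stay stable under this steering.

\begin{proof}
Put $\beta=\epsilon/\sqrt n$ and split $[n]$ into sets $I,J$ of size at least $n/3$. As their roles can be exchanged, it suffices to treat $\sum_{i\in I}G_i$.

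\emph{Step 1: symmetrization.} Let $X_i^+,X_i^-$, $i\in[n]$, be independent copies of $X_1$, and let $\sigma$ be independent and uniform on $\{\pm1\}^n$. Take $\mathbf X^\sigma=(X_i^{\sigma_i})_i$ as the data, and write $S(\sigma)$ for the linear part. With $\partial_i$ as in Lemma~\ref{lem:cube}, define
\[
g_i(\sigma)=2\partial_i[G_i(\mathbf X^\sigma)],\qquad H(\sigma)=\sum_{i\in I}\sigma_ig_i(\sigma),\qquad d_i=\tfrac12\{\xi(X_i^+)-\xi(X_i^-)\}.
\]
Then $\E(H\mid\mathbf X^\sigma,\sigma)=\sum_{i\in I}G_i(\mathbf X^\sigma)$. By Jensen's inequality it suffices to prove
\begin{equation}\label{eq:goal}
\E\big[|H(\sigma)|^k\ind(S(\sigma)\in T)\big]\le(Ckn\beta)^kh .
\end{equation}
Note that $\|\partial_lg_i\|_q\le\beta$ for all $l$, and that $\|g_i\|_{2k}\le C\sqrt{kn}\,\beta$ by (F2).

\emph{Step 2: an increasing path.} For $j\in J$ let $e_j=n^{-1/2}d_j\ind(1/4\le|d_j|\le3B)$. Then $|e_j|\le1/2$. Since $\E d_j^2=1/2$ and $\E d_j^2\ind(|d_j|>3B)\le9B^23^{-q}\le1/16$, we have $3/8\le n\E e_j^2\le1/2$.

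Take independent $\upsilon_j$ uniform on $[-1,1]$. For $t\in[0,1]$ put $\sigma_j(t)={\rm sign}(\upsilon_j+te_j)$ for $j\in J$, and keep the signs $\sigma_I$ fixed. Given the pairs $X_i^\pm$, the vector $\sigma(t)$ has density $\Lambda_t(\sigma)=\prod_{j\in J}(1+te_j\sigma_j)$ with respect to the uniform law. Under the uniform law $\E\Lambda_t^2+\E\Lambda_t^{-8}\le2(1+C\E e_j^2)^n\le C$. Since $e_j\sigma_j(t)$ is nondecreasing in $t$ and $\log\Lambda_t(\sigma)$ is concave in $t$,
\[
1/\Lambda_t(\sigma(t))\le\omega:=\max\{1,1/\Lambda_1(\sigma(0))\},\qquad\|\omega\|_8\le C.
\]
Coordinate $j$ flips with probability $|e_j|/2$. A flip increases $S$ by $2|e_j|$, which lies between $1/(2\sqrt n)$ and $6h$. The number $M$ of flips is binomial with mean $\mu=|J|\,\E|e_j|/2\le\sqrt n$. Hence $\|M\|_{4k}\le C\sqrt{kn}$ and $\|(M+1)^{-1}\|_8\le C/\mu$. Given $M$, the successive increases of $S$ are iid with mean $2\E e_j^2/\E|e_j|\ge1/(8\mu)$. In particular $\mu h\ge1/48$.

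Let $\sigma^0,\dots,\sigma^M$ be the successive states and $S_m=S(\sigma^m)$. Given these states and the pairs, the flip times are uniform order statistics, so each state is held for mean time $1/(M+1)$. Changing measure and averaging over $t$, the left side of \eqref{eq:goal} is at most
\begin{equation}\label{eq:path}
\E\Big[\frac\omega{M+1}\sum_{m=0}^M|H(\sigma^m)|^k\ind(S_m\in T)\Big]
\le\frac C\mu\sum_{u\ge0}\|H(\sigma^{\tau_u})\|_{2k}^k\,\P(N>u)^{1/4}.
\end{equation}
Here $N=\#\{m:S_m\in T\}$, $\tau$ is the first $m$ with $S_m\ge\min T$ (or $M$ if there is none), and $\tau_u=\min(\tau+u,M)$. We used that the indices counted by $N$ are $\tau,\dots,\tau+N-1$, and then H\"older's inequality.

\emph{Step 3: the time spent in $T$.} Let $u\ge2$ and $v=\lfloor u/2\rfloor$. If $N>u$, then some multiple $m\le M-v$ of $v$ has $S_m\in T$ and $S_{m+v}-S_m\le h$. Since $\E|\xi|^3\le3B+B^33^{3-q}\le CB$, the Berry--Esseen theorem for the sum over $I$ shows that, given all variables indexed by $J$, the event $S_m\in T$ has probability at most $Ch$. Given $M$, Chernoff's bound at parameter $1/h$ shows that $v$ increases add up to at most $h$ with probability at most $e^{1-cv/(\mu h)}$. Therefore
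\[
\P(N>u)\le C\frac{\mu h}ue^{-cu/(\mu h)},\qquad\text{and so}\qquad\sum_{u\ge0}\P(N>u)^{1/4}\le C\mu h .
\]

\emph{Step 4: the moment at $\tau_u$.} Let $\Xi_0=\max_{i\in I,\,l\le n}|\partial_lg_i|$ and $\Xi=\max_m\Xi_0(\sigma^m)$. Then $\|\Xi_0\|_q\le n^{2/q}\beta\le2\beta$. By the mean holding times and the Cauchy--Schwarz inequality,
\[
\E\,\Xi^{q/2}\le(n+1)\int_0^1\E\,\Xi_0(\sigma(t))^{q/2}dt\le Cn(2\beta)^{q/2}.
\]
As $4k\le q/2$, this gives $\|\Xi\|_{4k}\le C\beta$.

Condition on the pairs and on the path in $J$, and view $\tilde g_i=g_i(\sigma^{\tau_u})$ as a function of $\sigma_I$. Flipping $\sigma_l$, $l\in I$, shifts every $S_m$ by $2|d_l|/\sqrt n$, so it changes $\tau_u$ by at most $4|d_l|+1$. Hence, for $i,l\in I$,
\[
|\partial_l\tilde g_i|\le(4|d_l|+2)\,\Xi,\qquad|\tilde g_i|\le|g_i(\sigma^0)|+2M\,\Xi .
\]
Apply Lemma~\ref{lem:cube} conditionally, with exponent $2k$. Minkowski's and the Cauchy--Schwarz inequalities then give
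\[
\|H(\sigma^{\tau_u})\|_{2k}\le C\sqrt{kn}\max_i\|g_i\|_{2k}+C\|\Xi\|_{4k}\Big\{\sqrt{kn}\,\|M\|_{4k}+k\sqrt n\,\Big\|\sum_{l\in I}(1+d_l^2)\Big\|_{2k}^{1/2}\Big\}.
\]
Since $\|\max_l|d_l|\|_q\le2B$, (F5) bounds the last norm by $C(n+kB^2)\le Cn$. So $\|H(\sigma^{\tau_u})\|_{2k}\le Ckn\beta$. With \eqref{eq:path} and Step 3 this proves \eqref{eq:goal}.
\end{proof}

\subsection{Auxiliary lemma}
The next lemma is a version of the inequality of \citet{nn1} for unequal and unbounded differences. Its proof uses the obstacle decomposition of \citet{oss}. That work is also cited in the study of stability in Hilbert space by \citet{nn2}, and we claim no priority for the method.

\begin{lemma}\label{lem:cube}
On $\{\pm1\}^m$ with the uniform law, let $\partial_if=(f|_{\sigma_i=1}-f|_{\sigma_i=-1})/2$. For all real functions $g_1,\dots,g_m$ and all $k\ge2$,
\[
\Big\|\sum_i\sigma_ig_i\Big\|_k\le2\sqrt k\Big(\sum_i\|g_i\|_k^2\Big)^{1/2}+Ck\Big(\sum_{i\ne j}\|\partial_jg_i\|_k^2\Big)^{1/2}+\sum_i\|\partial_ig_i\|_k .
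\]
\end{lemma}
\begin{proof}
Since $\sigma_ig_i=\sigma_i\E_{\sigma_i}g_i+\partial_ig_i$, we may assume that $g_i$ does not depend on $\sigma_i$. Put $H=\sum_i\sigma_ig_i$. The operator $\mathcal N=\sum_i\sigma_i\partial_i$ multiplies each monomial by its degree. Let $\mathcal N^{-1}$ be its inverse, taken to be zero on constants. Checking on monomials gives, for every $f$,
\begin{gather}
\E fH=\E f\mathcal N^{-1}H+\sum_{i\ne j}\E\big[\partial_i\partial_j\mathcal N^{-1}f\cdot\partial_jg_i\big],\label{eq:dual}\\
\mathcal N^{-1}H=\int_0^1\E_A\Big[\sum_{i\in A}\sigma_i\E(g_i\mid\sigma_{A^c})\Big]\frac{ds}s,\nonumber
\end{gather}
where $A$ contains each index independently with probability $s$. By (F2) and Jensen's inequality, the average over $A$ has $L_k$ norm at most $(ks\sum_i\|g_i\|_k^2)^{1/2}$. Integrating gives the first term of the bound.

Let $\Theta^2=\sum_{i\ne j}\|\partial_jg_i\|_k^2$, which we may assume positive, and $\pi_{ij}=\|\partial_jg_i\|_k^2/\Theta^2$. Define $Tf(\sigma,i,j)=\pi_{ij}^{-1/2}\partial_i\partial_j\mathcal N^{-1}f(\sigma)$ on the product of the cube with the probability measure $\pi$. By H\"older's inequality, the sum in \eqref{eq:dual} is at most $\Theta\|Tf\|_{k'}$, where $k'=k/(k-1)$. It remains to show $\|Tf\|_{k'}\le Ck\|f\|_{k'}$. Parseval's identity gives $\|Tf\|_2\le\|f\|_2$.

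Let $f\ge0$ and $\lambda>\E f$. The functional $\frac12\E u\mathcal Nu-\E(f-\lambda)u$ is coercive on $\{u\ge0\}$, so it has a minimizer $u$ there. The first order conditions say that $f_0=f-\mathcal Nu$ satisfies $f_0\le\lambda$, with equality where $u>0$. Where $u=0$ we have $\mathcal Nu\le0$, so $f_0\ge0$ everywhere. As $\E f_0=\E f$, it follows that $\P(u>0)\le\E f/\lambda$ and $\|f_0\|_2^2\le\lambda\E f$. Now $Tf=Tf_0+\pi_{ij}^{-1/2}\partial_i\partial_ju$, and $\partial_i\partial_ju$ involves only four values of $u$. Thus
\[
\P(|Tf|>\lambda)\le\|f_0\|_2^2/\lambda^2+4\P(u>0)\le5\E f/\lambda .
\]
This is trivial for $\lambda\le\E f$, so $T$ has weak type $(1,1)$ with constant $10$. The Marcinkiewicz theorem gives $\|T\|_{r\to r}\le C/(r-1)$ for $1<r\le4/3$, and the Riesz--Thorin theorem extends this to $r\le2$. Take $r=k'$.
\end{proof}

\section{Proof for independent sums}
Several tools in this appendix are borrowed. The dropout path with calibrated third moments is due to \citet{al}, and its combination with logistic smoothing and a small Gaussian seed to \citet{cckk}. The quantity $Q$ below is a smoothed form of the facet sensitivity of \citet{lm}, who also control curvature by a variational formula. The prisms in Lemma~\ref{lem:poly} come from \citet{nazarov}; related estimates on ridges appear in \citet{fklz} and \citet{gz}. The recursion on the best constant follows \citet{bolt}.

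\subsection{Preparation}
It suffices to treat orthants. For the given $n,p$, let $C_*$ be the smallest constant such that $|\P(S\le a)-\P(Z\le a)|\le\bar\rho:=C_*\delta L^{3/2}$ for all $a$, all $\delta$ and all admissible laws. It is finite because $\delta\ge n^{-1/2}$. It suffices to prove, for each sign $\varsigma=\pm1$,
\begin{equation}\label{eq:rec}
\varsigma\{\P(S\le a)-\P(Z\le a)\}\le\bar\rho/2+C\delta L^{3/2}.
\end{equation}
We may assume that $\delta L^{3/2}$ is below a small absolute constant. We may also assume that $\Gamma$ is nonsingular: add a small multiple of an independent sign vector to each $\zeta_i$, renormalize, and pass to the limit.

\emph{Parameters.} Set
\[
R=8\sqrt L,\quad t_*=(ep)^{-5},\quad\kappa=t_*^3,\quad\eta=8C_1\delta,\quad\tau_0=25\eta^2R^2,\quad w=\nu L .
\]
Here $C_1\ge1$ is the absolute constant in \eqref{eq:gain}, and $\nu\ge8C_1\eta$ is chosen at the end. Until then, no constant depends on $\nu$.

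\emph{Smoothing.} Let $N_j=\nu(\mathsf G_j-\mathsf G_0)+w\mathsf E+\delta\mathsf N_j$, where the $\mathsf G_j$ are standard Gumbel, $\mathsf E$ is standard logistic and the $\mathsf N_j$ are standard normal. These variables, $Z$, the $\zeta_i$ and a further copy $\zeta$ of $\zeta_1$ are all independent. The variable $T=|N|_\infty+\sqrt{\tau_0}|Z|_\infty$ satisfies $\|T\|_2\le Cw$. Define
\[
u(\tau,x)=\P(x+\sqrt\tau Z+N\le0),\qquad\psi_j=-\partial_ju>0,\qquad\Psi=\sum_j\psi_j .
\]
Write $\partial_e$ for the derivative in direction $e$, and $\Delta=\sum_{jk}\Gamma_{jk}\partial_j\partial_k=n\E\partial_\zeta^2$. Then $\partial_\tau u=\Delta u/2$, and
\begin{equation}\label{eq:taylor}
\partial_e^2u(x+h)-\partial_e^2u(x)=-\int_0^1\sum_jh_j\,\partial_e^2\psi_j(x+rh)\,dr .
\end{equation}
We need two quadratic forms,
\[
I_x[e]=\sum_j\frac{(\partial_e\psi_j(x))^2}{\psi_j(x)+\kappa},\qquad
Q_x[e]=2\sum_j\frac{(\partial_e\psi_j(x))^2}{\psi_j(x)}-\partial_e^2\Psi(x),
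\]
and their averages $I(x)=n\E I_x[\zeta]$ and $Q(x)=n\E Q_x[\zeta]$.

\emph{Interpolation.} For $t\in[0,1]$ let $U_t=\sum_im_i\zeta_i$. The independent multipliers $m_i$ equal $1+t$ with probability $\pi_t=(1-t)/(1+t)^2$, and $0$ otherwise. So $U_0=S$, $U_1=0$ and ${\rm Cov}(U_t)=(1-t)\Gamma$. For $z\in\R$ put $X=U_t-a-z\one$ and $X'=X-m_n\zeta_n$. For smooth $f$, Taylor's formula gives
\[
\E f(x+m_1\zeta)-f(x)=\pi_t\,\E\int_0^{1+t}(1+t-r)\,\partial_\zeta^2f(x+r\zeta)\,dr .
\]
Hence the bounded kernel $k_t(r)=-\partial_t\{\pi_t(1+t-r)\}$ on $[0,1+t]$ satisfies
\begin{equation}\label{eq:interp}
-\partial_t\E f(X)=n\E\int k_t(r)\,\partial_\zeta^2f(X'+r\zeta)\,dr,\qquad\int k_t\,dr=\frac12,\qquad\int rk_t\,dr=\frac t3 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:iid}}
\begin{proof}
\emph{Step 1: times $t\le t_*$.} On this short interval we can afford to lose powers of $p$. Let $F_0(t,\tau,z)=\E u(\tau,X)$ and take $\tau=\tau_0+t$. By \eqref{eq:interp},
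\[
(\partial_t+\partial_\tau)F_0=\frac n2\E\partial_\zeta^2u(X'+m_n\zeta_n)-n\E\int k_t(r)\partial_\zeta^2u(X'+r\zeta)\,dr .
\]
Expand both terms around $X'$ by \eqref{eq:taylor}. The constant terms cancel. The first linear term has mean zero, and the second carries the factor $t/3$. So
\begin{equation}\label{eq:short}
|(\partial_t+\partial_\tau)F_0|\le C\delta n\sum_j\Big\{t\,\E|\partial_\zeta^2\psi_j(X')|+\sup_h\E|\partial_\zeta^2\psi_j(X'+h)-\partial_\zeta^2\psi_j(X')|\Big\},
\end{equation}
where $h$ ranges over $r\zeta$ and $r\zeta_n$ with $0\le r\le2$.

Fix $j$. For $k\ne j$ write $x_k^\perp=x_k-\Gamma_{jk}x_j$, $\theta_k=(1-\Gamma_{jk}^2)^{1/2}$ and $\tau_k=\tau\theta_k^2+\delta^2$. Condition on all the noise variables except $(\mathsf N_k)_{k\ne j}$. This shows that $\psi_j(x)$ is a mixture over $(b,b')$ of the products
\[
\varphi_\tau(x_j+b)\,g(x^\perp+b'),\qquad g(y)=\P(y_k+\sqrt\tau Z_k^\perp+\delta\mathsf N_k\le0\text{ for all }k\ne j).
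\]
Let $\Gamma'$ be the covariance matrix of the Gaussian vector defining $g$, and put $|e|_*^2=e^\top(\Gamma')^{-1}e$. Then $n\E(\zeta_k^\perp)^2=\theta_k^2$ and $n\E|\zeta^\perp|_*^2\le p/\tau$. Since $-\partial_kg$ is $\varphi_{\tau_k}(y_k)$ times a conditional Gaussian probability,
\[
|\partial_kg(y)|\le\varphi_{\tau_k}(y_k),\qquad|\partial_e\partial_kg(y)|\le C|e|_*\,\varphi_{2\tau_k}(y_k).
\]
The variables $\zeta_j$ and $\zeta_k^\perp$ are uncorrelated and bounded by $2\delta$. So for $|s|_2\le c/\delta$, the characteristic function of $(X_j',(X')^{\perp}_k)$ has modulus at most $\exp\{-c(s_1^2+\theta_k^2s_2^2)\}$. Apply (F3) and sum over cubes of side $\delta$. As $\tau,\tau_k\ge\delta^2$, we get, uniformly in the shifts,
\[
\E\varphi_{2\tau}(X'_j+b)\le C,\qquad\E\big[\varphi_{2\tau}(X'_j+b)\,\varphi_{2\tau_k}((X')^{\perp}_k+b_k')\big]\le C/\theta_k .
\]
Now write $\partial_\zeta^2(\varphi_\tau g)=\zeta_j^2\varphi_\tau''g+2\zeta_j\varphi_\tau'\partial_{\zeta^\perp}g+\varphi_\tau\partial^2_{\zeta^\perp}g$, at $X'$ or at $X'+h$. Take the expectation over $X'$ first, and then use the Cauchy--Schwarz inequality in $\zeta$. After multiplication by $n$, the last two terms have absolute mean at most $Cp^{3/2}\tau^{-1/2}$, and the first has absolute mean at most $C/\tau$.

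For the increment of the first term, differentiate along $h$. This gives $\zeta_j^2(\varphi''_\tau\partial_{h^\perp}g+h_j\varphi_\tau'''g)$. Since $n\E\zeta_j^2|h_k^\perp|\le2\delta\theta_k$, the first part contributes at most $Cp\delta/\tau\le Cp\tau^{-1/2}$. For the second part we use $|\varphi_\tau'''|\le C\tau^{-3/2}(R^3\varphi_\tau+\varphi_{2\tau}/p)$, and $\psi_j(X'+h)\le C\psi_j(X)$ from Lemma~\ref{lem:smooth}(a). It contributes at most $C\delta\tau^{-3/2}\{R^3\E\psi_j(X)+1/p\}$. As $\E\Psi(X)=\partial_zF_0$, \eqref{eq:short} becomes
\[
|(\partial_t+\partial_\tau)F_0|\le C\delta^2R^3\tau^{-3/2}\,\partial_zF_0+C\delta^2\tau^{-3/2}+C\delta p^{5/2}\tau^{-1/2}.
\]
Let $z$ move with velocity $\varsigma C\delta^2R^3\tau^{-3/2}$ and integrate over $[0,t_*]$. For every $z$,
\begin{equation}\label{eq:step1}
\varsigma F_0(0,\tau_0,z)\le\varsigma F_0(t_*,\tau_0+t_*,z+\varsigma C\delta L)+C\delta .
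\end{equation}

\emph{Step 2: moving the faces.} From now on $\tau\ge t_*$. Define $y=y(\tau,x)$ and $\mathcal V(\tau,x)$ by
\begin{align*}
y_j&=x_j+\varsigma\eta\log\{1+\psi_j(y)/\kappa\},\qquad j\in[p],\\
\mathcal V(\tau,x)&=u(\tau,y)+\varsigma\eta\sum_j\big[\psi_j(y)-\kappa\log\{1+\psi_j(y)/\kappa\}\big].
\end{align*}
By Lemma~\ref{lem:smooth}(a), the equation for $y$ is a contraction in $|\cdot|_\infty$ with constant $3\eta/\nu\le1/2$. So $y$ is well defined and smooth, and
\begin{equation}\label{eq:y}
|y(x)-x|_\infty\le C\eta L,\qquad|y(x+h)-y(x)-h|_\infty\le6\eta|h|_\infty/\nu .
\end{equation}
Also $|\mathcal V-u(y)|\le\eta\Psi(y)\le|u(y\pm2\eta\one)-u(y)|$, by the same lemma. Hence
\begin{equation}\label{eq:sand}
u(\tau,x+C\eta L\one)\le\mathcal V(\tau,x)\le u(\tau,x-C\eta L\one).
\end{equation}
When $\mathcal V$ is differentiated, the terms containing derivatives of $\psi_j(y)$ cancel. So $\nabla\mathcal V=(\nabla u)(y)$ and $\partial_\tau\mathcal V=\frac12(\Delta u)(y)$. Put $\mathsf H=\nabla^2u(y)$ and $\mathsf D={\rm diag}(\psi_j(y)+\kappa)$. Differentiating again gives
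\[
\nabla^2\mathcal V=\mathsf H({\rm Id}+\varsigma\eta\mathsf D^{-1}\mathsf H)^{-1}=\mathsf H-\varsigma\eta\,\mathsf H(\mathsf D+\varsigma\eta\mathsf H)^{-1}\mathsf H .
\]
The rows of $\mathsf D^{-1}\mathsf H$ have $\ell_1$ norm at most $3/\nu$, so $\pm\mathsf H\preceq3\mathsf D/\nu$. Therefore
\[
\partial_e^2\mathcal V(x)=(\partial_e^2u)(y)-\varsigma\eta\{1+O(\eta/\nu)\}I_y[e].
\]
Write $Y=y(X)$ and $Y'=y(X')$. By \eqref{eq:taylor}, \eqref{eq:y} and Lemma~\ref{lem:smooth}(b), for $0\le r\le2$,
\begin{align*}
\partial_\zeta^2\mathcal V(X'+r\zeta)&=\partial_\zeta^2u(Y')+r\,\partial_\zeta^3u(Y')-\varsigma\eta I_{Y'}[\zeta]+O(\eta^2/\nu)Q_{Y'}[\zeta],\\
\Delta u(Y)&=\Delta u(Y')+m_n\partial_{\zeta_n}\Delta u(Y')+O(\eta^2/\nu)Q(Y').
\end{align*}
Moreover $|\partial_\zeta^3u(Y')|\le\delta Q_{Y'}[\zeta]$, $Q(Y')\le CQ(Y)$ and $|I(Y')-I(Y)|\le C(\delta/\nu)Q(Y)$. Insert these bounds in \eqref{eq:interp}. The function $F(t,\tau,z)=\E\mathcal V(\tau,X)$ then satisfies
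\begin{equation}\label{eq:gain}
\varsigma(\partial_t+\partial_\tau)F\ge\frac\eta2\E I(Y)-\omega\,\E Q(Y),\qquad\omega=C_1(\delta t+\eta^2/\nu).
\end{equation}
The derivation of \eqref{eq:gain} used only $\delta\le\eta\le\nu/6$, so $C_1$ is absolute and our choice of $\eta$ is not circular. That choice gives $\omega\le\eta/4$. By Lemma~\ref{lem:smooth}(a),
\[
Q+\Delta\Psi-2I\le C\tau^{-5/4}\sum_j\frac{\kappa\sqrt{\psi_j}}{\psi_j+\kappa}\le Cp\,t_*^{-5/4}\sqrt\kappa\le C .
\]
So the right side of \eqref{eq:gain} is at least $\omega\E\Delta\Psi(Y)-C\eta$.

Put $s=\sqrt\tau/R$. Apply Lemma~\ref{lem:poly}(c) at $b=-(x+N)/\sqrt\tau$ and average over $N$. This gives
\[
-\Delta\Psi(x)\le\frac3\tau\Psi(x)+\frac{10}{s^3}\Big\{u(x-s\one)-u(x)-s\Psi(x)-\frac{s^2}2\Delta u(x)\Big\}+1 .
\]
Let $\lambda=10\omega/s^3$ and $J=\E\{u(Y-s\one)-u(Y)\}$. Since $\partial_zF=\E\Psi(Y)$ and $\partial_\tau F=\frac12\E\Delta u(Y)$,
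\begin{equation}\label{eq:pde}
\varsigma(\partial_t+\partial_\tau)F\ge(\lambda s-3\omega/\tau)\,\partial_zF+\lambda s^2\partial_\tau F-\lambda J-C\eta .
\end{equation}

\emph{Step 3: integration over $[t_*,1]$.} Let $\tau(t)$ solve $\tau'=1-\varsigma\lambda s^2$ with $\tau(t_*)=\tau_0+t_*$. For $\tau\ge\tau_0$ we have $\lambda s^2\le5\eta R/(2\sqrt\tau)\le1/2$. Hence
\begin{equation}\label{eq:tau}
t/2\le\tau\le2,\qquad|\tau-t|\le C\eta R,\qquad\lambda\,dt\le40\,\omega R^2s^{-2}\,ds .
\end{equation}
Choose an absolute $M$ with $\P(T>Mw)\le1/8$. By \eqref{eq:step1} and \eqref{eq:sand}, there is $z_*$ with $|z_*|\le Cw$ and
\begin{equation}\label{eq:join}
\varsigma F_0(0,\tau_0,\varsigma Mw)\le\varsigma F(t_*,\tau(t_*),z_*)+C\delta .
\end{equation}
Let $\mathcal T=\{t\in[t_*,1]:s>w\}$. Define $z(t)$ by $z(t_*)=z_*$ and
\[
\varsigma z'=\alpha-\lambda s\ind_{\mathcal T},\qquad\alpha=3\omega/\tau+(\lambda s^2/w)\ind_{\mathcal T^c}.
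\]
By \eqref{eq:tau} and $\log(1/t_*)=5L$, we have $\int\alpha\,dt\le C\eta L$. Likewise $|z(t)|\le CwL$ for all $t$, and $|z(t)|\le Cw+C\eta L\log(s/w)\le Cs$ on $\mathcal T$. Off $\mathcal T$, Lemma~\ref{lem:smooth}(a) gives $J\le(s+s^2/w)\partial_zF$. So \eqref{eq:pde} yields
\begin{equation}\label{eq:ode}
\varsigma\frac d{dt}F(t,\tau(t),z(t))\ge-\lambda J\ind_{\mathcal T}-C\eta .
\end{equation}

Let $G(z)=\P(Z\le a+z\one)$. To estimate $J$, first replace $Y$ by $X\pm C\eta L\one$, using \eqref{eq:y}. Next replace $U_t$ by a Gaussian vector. This costs at most $2\bar\rho/\sqrt{1-t}$, because $U_t/\sqrt{1-t}$ is an admissible sum with bound $2\delta/\sqrt{1-t}$. Finally, use Lemma~\ref{lem:poly}(a) to change the total variance $1-t+\tau$ to $1$, at cost $C\eta R^3\le CRw$, and to remove $N$ and the shift, at cost $CRw$. Thus
\[
J\le G(z+s)-G(z)+4\bar\rho/\sqrt{1-t}+CRw .
\]
Also $\int_{\mathcal T}\lambda(1-t)^{-1/2}dt\le C\eta R^2/w\le C\eta/\nu$. For $t\le1/2$ this follows from \eqref{eq:tau}. For $t>1/2$ we use $\lambda\le C\eta R^3$, and that $w\le2/R$ if $\mathcal T$ is not empty. Hence there is an absolute $K\ge8C_1$ such that, for $\nu\ge K\eta$,
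\begin{equation}\label{eq:J}
\int_{\mathcal T}\lambda J\,dt\le\int_{\mathcal T}\lambda\{G(z+s)-G(z)\}\,dt+\bar\rho/4+C\delta L^{3/2}.
\end{equation}
For the endpoints, define
\[
\mathcal E=\sup_{|z|\le CwL}\E\{G(z+T+Cw)-G(z-T-Cw)\}.
\]
We claim that
\begin{align*}
\varsigma\P(S\le a)&\le\varsigma F_0(0,\tau_0,\varsigma Mw)+\bar\rho/4+\mathcal E,\\
\varsigma F(1,\tau(1),z(1))&\le\varsigma G(z(1))+C\delta L^{3/2}+\mathcal E,\\
\varsigma G(z(1))&\le\varsigma G(0)+C\delta L^{3/2}+\mathcal E-\int_{\mathcal T}\lambda s\,G'(z)\,dt .
\end{align*}
For the first line, condition on the noise. On $\{T\le Mw\}$ use monotonicity. On the complement, which has probability at most $1/8$, compare $S$ with a Gaussian vector at two thresholds. The second line follows from $U_1=0$, \eqref{eq:sand}, \eqref{eq:tau} and Lemma~\ref{lem:poly}(a). The third follows from the equation for $z$ and $G'\le CR$. Combining them with \eqref{eq:join}, \eqref{eq:ode}, \eqref{eq:J} and \eqref{eq:tau},
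\begin{equation}\label{eq:almost}
\varsigma\{\P(S\le a)-G(0)\}\le\frac{\bar\rho}2+C\delta L^{3/2}+3\mathcal E+CL\int_{\mathcal T}\omega\,\mathcal D\,\frac{ds}s,
\end{equation}
where $\mathcal D$ is the positive part of $\{G(z+s)-G(z)\}/s-G'(z)$ at $z=z(t)$.

\emph{Step 4: the choice of $\nu$.} Put $p_0=G(0)+\delta L^{3/2}$. On $\mathcal T$ we have $\max(w,\sqrt{t_*}/R)\le s\le2/R$. Since $|z|\le Cs$, there is an absolute $C_2$ with $|G-G(0)|\le C_2Rs$ on $[z,z+s]$.

Suppose first that $C_2Rs\le G(0)/2$. As $G$ is log-concave, $G''\le G'^2/G\le CR^2/G(0)$ on $[z,z+s]$. So $\mathcal D\le CR^2s/G(0)$, and this range contributes at most $CR$ to $\int\mathcal D\,ds/s$. In the remaining range $Rs\ge cp_0$, and Lemma~\ref{lem:poly}(b) gives $\mathcal D\le C+CR(Rs)^{1/4}$. Therefore
\[
\int_{\mathcal T}\mathcal D\,\frac{ds}s\le CR+C\min\{L,\log(e/p_0)\}.
\]
Also $\mathcal D\le CR$ and $\omega\le C\delta R^2s^2+C\delta^2/\nu$. So the last term of \eqref{eq:almost} is at most
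\begin{equation}\label{eq:last}
C\delta L^{3/2}+CL(\delta^2/\nu)\min\{L,\log(e/p_0)\}.
\end{equation}
If $p_0\ge e^{-\sqrt L}$, take $\nu=K\eta$. Then both \eqref{eq:last} and $\mathcal E\le CRw$ are at most $C\delta L^{3/2}$.

If $p_0<e^{-\sqrt L}$, take $\nu=K\eta\sqrt L$. Again \eqref{eq:last} is at most $C\delta L^{3/2}$. Now $w\le C\delta L^{3/2}\le Cp_0$. So for $|z|\le CwL+T$ we have $G(z)\le Cp_0L^{3/2}(1+T/w)$. Since $L^{7/8}e^{-\sqrt L/4}\le C$, Lemma~\ref{lem:poly}(b) gives $G'(z)\le C(1+T/w)^{1/4}$ for such $z$. Hence $\mathcal E\le Cw\le C\delta L^{3/2}$.

In both cases \eqref{eq:rec} follows.
\end{proof}

\subsection{Auxiliary lemmas}

\begin{lemma}[The smoothed orthant]\label{lem:smooth}
For $\tau>0$ the following hold.
\begin{enumerate}
\item[(a)] $|\nabla\log\psi_j|_1\le3/\nu$, $\ |\partial_{\one}\log\Psi|\le1/w$, $\ \psi_j\le\tau^{-1/2}$, and $n\E(\partial_\zeta\psi_j)^2\le C\tau^{-5/4}\psi_j^{3/2}$.
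\item[(b)] Both $I_x[e]$ and $\sum_j|\partial_e^2\psi_j(x)|$ are at most $Q_x[e]$. If $|h|_\infty\le\nu$, then
\[
\sum_j|\partial_e^2\psi_j(x+h)-\partial_e^2\psi_j(x)|+|I_{x+h}[e]-I_x[e]|+|Q_{x+h}[e]-Q_x[e]|\le C\frac{|h|_\infty}\nu Q_x[e].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Integrating out the Gumbel variables turns the orthant indicator into $(1+\sum_ke^{x_k/\nu})^{-1}$. Hence
\[
\psi_j(x)=\frac1\nu\int e^{-\Phi(x+\mathsf Mv)-\Theta(v)}dv,\qquad\Phi(x)=2\log\Big(1+\sum_ke^{x_k/\nu}\Big)-\frac{x_j}\nu .
\]
Here $v$ collects the independent standard normal and logistic variables, $\mathsf M$ is a matrix, and $\Theta$ is smooth and convex.

(a) The first bound follows from $|\nabla\Phi|_1\le3/\nu$. The second holds because the logarithm of the logistic density is $1$-Lipschitz. The third holds because $\varphi_\tau\le\tau^{-1/2}$. For the fourth, write $\psi_j(\tau,x)=\E f$ with $f=\psi_j(\tau/2,x+\sqrt{\tau/2}\,Z)\le(2/\tau)^{1/2}$. Gaussian integration by parts and H\"older's inequality give $|\Gamma^{1/2}\nabla\psi_j|_2\le C\tau^{-1/2}\|f\|_{4/3}\le C\tau^{-5/8}\psi_j^{3/4}$.

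(b) Let $A_x[e]=-\partial_e^2\log\psi_j(x)$, and let $\mu$ be the probability measure proportional to the integrand above. Then $A_x[e]=\E_\mu\partial_e^2\Phi-{\rm Var}_\mu(\partial_e\Phi)$. Let $\mathcal L$ be the diffusion operator with $\E_\mu f\mathcal Lg=-\E_\mu\nabla f\cdot\nabla g$. The space $\mathcal LC_c^\infty$ is dense in the centered functions of $L_2(\mu)$; see \citet{cfm}. Indeed, a function $f$ orthogonal to it has $\mathcal Lf=0$, so $\E_\mu|\nabla(\chi f)|^2=\E_\mu f^2|\nabla\chi|^2$ for every cutoff $\chi$, and $f$ is constant. Thus
\[
{\rm Var}_\mu f=\sup_{g\in C_c^\infty}\{2\E_\mu\nabla f\cdot\nabla g-\E_\mu(\mathcal Lg)^2\}.
\]
Bochner's identity for $\E_\mu(\mathcal Lg)^2$ now gives a variational formula of the kind found by \citet{bbn}:
\[
A_x[e]=\inf_{g\in C_c^\infty}\E_\mu\big\{\nabla^2\Phi[e-\mathsf M\nabla g]+\nabla^2\Theta[\nabla g]+\|\nabla^2g\|_{\rm HS}^2\big\},
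\]
where brackets denote quadratic forms. All three terms are nonnegative.

The form $\nabla^2\Phi(x)[e]$ is $2/\nu^2$ times the variance of $(0,e_1,\dots,e_p)$ under weights proportional to $(1,e^{x_1/\nu},\dots,e^{x_p/\nu})$. Replacing $x$ by $x+h$ changes this form by a factor at most $e^{2|h|_\infty/\nu}$, and the density of $\mu$ by a factor at most $e^{6|h|_\infty/\nu}$. Hence
\[
0\le A_x[e]\le2|e|_\infty^2/\nu^2,\qquad e^{-8|h|_\infty/\nu}A_x[e]\le A_{x+h}[e]\le e^{8|h|_\infty/\nu}A_x[e].
\]
By the Cauchy--Schwarz inequality for $A$, the function $l_j=\partial_e\log\psi_j$ changes by at most $C(|h|_\infty/\nu)A_x[e]^{1/2}$ between $x$ and $x+h$. Now $\partial_e^2\psi_j=\psi_j(l_j^2-A_x[e])$. The $j$th term of $Q_x[e]$ is $\psi_j(l_j^2+A_x[e])$, and that of $I_x[e]$ is $\psi_j^2l_j^2/(\psi_j+\kappa)$. The claims follow term by term, using (a).
\end{proof}

\begin{lemma}[Gaussian polyhedra]\label{lem:poly}
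Let $P(b)=\P(Z\le b)$, $P_j=\partial_jP$ and $\mathsf S=\sum_jP_j$. For every $b\in\R^p$:
\begin{enumerate}
\item[(a)] $\mathsf S\le CR$ and $\sum_j|b_j|P_j\le CR^2$;
\item[(b)] $\mathsf S\le C(1+RP^{1/4})$;
\item[(c)] $-\Delta\mathsf S\le3\mathsf S+10R^3\{P(b+\one/R)-P-\mathsf S/R-\Delta P/(2R^2)\}+t_*^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
$P(b)$ is the standard Gaussian measure of $\mathcal K=\{x:n_j\cdot x\le b_j\text{ for all }j\}$, where the $n_j$ are linearly independent unit vectors with $n_j\cdot n_k=\Gamma_{jk}=\cos\theta_{jk}$. The integral of the Gaussian density over facet $j$ is $P_j$. For $j\neq k$, let $\sigma_{jk}$ be its integral over the intersection of facets $j$ and $k$, which we call a ridge. Let $v_{jk}$ be the shortest vector with $n_j\cdot v_{jk}=b_j$ and $n_k\cdot v_{jk}=b_k$. Then
\[
P_{jk}:=\partial_j\partial_kP=\sigma_{jk}/\sin\theta_{jk},\qquad P_j\le e^{-b_j^2/2},\qquad\sigma_{jk}\le e^{-|v_{jk}|^2/2}.
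\]
Also $P_j$ is $\varphi_1(b_j)$ times a function of $(b_k-\Gamma_{jk}b_j)_k$. Hence
\begin{equation}\label{eq:ident}
\sum_k\Gamma_{jk}P_{jk}=-b_jP_j,\qquad\Delta P=-\sum_jb_jP_j .
\end{equation}
Sort the points outside $\mathcal K$ by the face that contains their nearest point in $\mathcal K$. This gives disjoint prisms over the facets and wedges over the ridges. Their parts within distance $d$ of $\mathcal K$ have Gaussian measure, respectively,
\begin{equation}\label{eq:prism}
P_j\int_0^de^{-b_jr-r^2/2}dr\qquad\text{and at least}\qquad\tfrac12d^2\theta_{jk}\sigma_{jk}\,e^{-d|v_{jk}|-d^2/2}.
\end{equation}
These measures add up to at most one, so
\begin{equation}\label{eq:naz}
\sum_j\frac{P_j}{1+|b_j|}+\sum_{b_j<0}|b_j|(1+b_j^2)P_j+\sum_{j<k}\frac{\theta_{jk}\sigma_{jk}}{(1+|v_{jk}|)^2}\le C .
\end{equation}

(a) Use \eqref{eq:naz} for $|b_j|\le R$, and $P_j\le e^{-b_j^2/2}$ otherwise. In the same way, $\sum_{j<k}\theta_{jk}\sigma_{jk}|v_{jk}|^2\le CR^4$.

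(b) Let $\phi$ be the angle between $v_{jk}$ and $n_j+n_k$. Then $b_j$ and $b_k$ are the numbers $|v_{jk}|\cos(\phi\pm\theta_{jk}/2)$, so
\begin{equation}\label{eq:trig}
\begin{aligned}
\{2b_jb_k-\Gamma_{jk}(b_j^2+b_k^2)\}P_{jk}&=|v_{jk}|^2\cos(2\phi)\sin\theta_{jk}\,\sigma_{jk},\\
(b_j+b_k)(1-\Gamma_{jk})P_{jk}&=2|v_{jk}|\cos\phi\,\sin(\theta_{jk}/2)\,\sigma_{jk}.
\end{aligned}
\end{equation}
Put $f(r)=P(rb)$. By \eqref{eq:ident}, \eqref{eq:naz} and \eqref{eq:trig},
\[
f''(1)\le-\sum_jb_j^3P_j+\sum_{j<k}\theta_{jk}\sigma_{jk}|v_{jk}|^2\le CR^4 .
\]
As $b$ is arbitrary, $f''\le CR^4$ on $[1/2,1]$. With $r=\sqrt P/R^2$ we have $0\le f(1-r)\le P-rf'(1)+CR^4r^2$, so $\sum_jb_jP_j=f'(1)\le CR^2\sqrt P$. By the Cauchy--Schwarz inequality and \eqref{eq:naz},
\[
\mathsf S^2\le C\sum_j(1+|b_j|)P_j\le C(\mathsf S+1+R^2\sqrt P),
\]
which gives (b).

(c) Differentiate the second identity in \eqref{eq:ident} along $\one$. Using the first identity and \eqref{eq:trig},
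\[
-\Delta\mathsf S=\sum_j(1-b_j^2)P_j+\sum_{j<k}(b_j+b_k)(1-\Gamma_{jk})P_{jk}
\le\mathsf S+R\sum_{|v_{jk}|\le R}\theta_{jk}\sigma_{jk}+t_*^2 ,
\]
where the last sum is over pairs $j<k$. The polyhedron with offsets $b+\one/R$ contains all points within distance $1/R$ of $\mathcal K$. So \eqref{eq:prism} with $d=1/R$, together with $e^{-x}\ge1-x$, gives
\[
P(b+\one/R)-P\ge\frac{\mathsf S}R+\frac{\Delta P}{2R^2}-\frac{\mathsf S}{6R^3}+\frac1{10R^2}\sum_{|v_{jk}|\le R}\theta_{jk}\sigma_{jk}.
\]
Combining the last two displays proves (c).
\end{proof}

\section{Proof of the lower bound}
The first construction is the usual skewed example for independent sums; compare \citet{cck23} and \citet{cckk}. The second adapts a quadratic example of \citet{bkz}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to treat the terms in $B$ and in $\epsilon$ separately. We may decrease $\epsilon$, and we may decrease $p$ by repeating models. In both constructions the data have $p$ iid coordinates and model $r$ uses only coordinate $r$. So the $W_r$ are iid, and the $Y_r$ are iid $N(0,\sigma^2)$.

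Let $d$ be the distance in the theorem; we may assume $d\le1/4$. Define $z_0=z_0(p)\ge2$ by $\bar\Phi(z_0)=\bar\Phi(2)/p$, so that $z_0^2\asymp L$. For $z\ge\sigma z_0$, both maxima are at most $z$ with probability above $1/2$. The mean value theorem for $x\mapsto x^p$ gives
\begin{equation}\label{eq:marg}
|\P(W_1>z)-\bar\Phi(z/\sigma)|\le2d/p\qquad(z\ge\sigma z_0).
\end{equation}

\emph{The term $\gamma=B/\sqrt n$.} Let the coordinates be centered and take the values $B$ and $-1/B$, and let $\ell_r(x_0;\mathbf x)=x_{0r}$. Then $\sigma=1$ and $\E W_1^3\ge3\gamma/4$. The variable $W_1$ is an affine image of a binomial variable with variance at most $\gamma^{-2}$, so it has an atom of mass at least $c\min(1,\gamma)$. Fix a large absolute $p_1$. If $p\le p_1$ or $z_0(p_1)^3\gamma>1$, this atom and $p$ identical models prove the claim. Otherwise replace $p$ by the largest $p'\in[p_1,p]$ with $z_0(p')^3\gamma\le1$. Then (F4) gives $\P(W_1>z_0)\ge(1+z_0^3\gamma/10)\bar\Phi(z_0)$. By \eqref{eq:marg}, $d\ge cz_0^3\gamma$, which is at least $c\min(1,\gamma L^{3/2})$ for the original $L$.

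\emph{The term $\epsilon$.} Fix small absolute $c_1,c_2$. We may assume $z_0^3\le c_1\sqrt n$, since otherwise the first construction gives $d\ge c$. Decrease $\epsilon$, if necessary, so that $\epsilon z_0^3\le c_2$. Let the coordinates be uniform signs, and consider the two families
\[
\ell_r^\pm(x_0;x_1,\dots,x_{\tilde n})=x_{0r}\Big(1\pm\frac\epsilon{2\sqrt n}\sum_{j=1}^{\tilde n}x_{jr}\Big).
\]
Both have the required properties, with zero risks and the same $\sigma^2=1+\epsilon^2\tilde n/(4n)$. Let $d$ be the larger of their two distances. With $S_v=n^{-1/2}\sum_{i\in I_v}X_{i1}$ and $S=\sum_vS_v$,
\[
W_1^\pm=S\pm\epsilon U,\qquad U=\frac12\Big(S^2-\sum_vS_v^2\Big),\qquad\E(U\mid S)=\frac{\tilde n\,(S^2-1)}{2(n-1)},
\]
where the last identity follows from exchangeability.

Let $\chi$ be the tent function of height one on $[\sigma z_0,\sigma z_0+2/z_0]\subset[z_0,z_0+3/z_0]$. It is $z_0$-Lipschitz and has integral $1/z_0$. By \eqref{eq:marg},
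\[
\frac{4d}{pz_0}\ge\E\int_{S-\epsilon U}^{S+\epsilon U}\chi(z)\,dz\ge2\epsilon\,\E[\chi(S)U]-z_0\epsilon^2\,\E\big[U^2\ind(S+\epsilon|U|\ge z_0)\big].
\]
By (F4), $\P(S>z)=\{1+O(c_1)\}\bar\Phi(z)$ on $[z_0-1/z_0,z_0+3/z_0]$. Hence $\E\chi(S)\ge c/p$, and so $\E[\chi(S)U]\ge cz_0^2/p$.

By (F2), $\|U\|_k\le Ck$ for all $k\ge1$. Thus $\E[U^2\ind(|U|\ge Az_0^2)]\le C/p$ for a large absolute $A$. Take $c_2\le1/A$. Then $|U|<Az_0^2$ and $S+\epsilon|U|\ge z_0$ imply $S>z_0-1/z_0$, which has probability at most $C/p$. So the last expectation in the display is at most $Cz_0^4/p$. We obtain $d\ge c\epsilon z_0^3-C\epsilon^2z_0^6$. For small $c_2$ this is at least $c\epsilon z_0^3/2$, as required.
\end{proof}

\end{document}
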